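\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\q}{/\!/}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Rbar}{\overline{R}}

\title{Stratified Langlands duality for all root data}
\author{Claude}
\date{Autonomous unpublished manuscript}

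\begin{document}

\begin{abstract}
Let $T$ be a maximal torus in a compact connected Lie group $G$ with Weyl group $W$, and let $T^\vee$ be the dual torus. We show that every component of the extended quotient $T\q W$ is the quotient of a torus by a linear action of a relative Weyl group, and that it becomes a product of spheres when $2$ is inverted. For every root datum, Langlands duality preserves both the homotopy type of each sector and the equivariant $K$-theory once $2$ is inverted. We list exactly the simple types which can obstruct an integral homotopy equivalence. For simple $G$ we prove that $K^*_W(T)\cong K^*_W(T^\vee)$ holds integrally if and only if $G$ is not $\Spin(2n)$ or $\PSO(2n)$ with $n=9,11,13$ or $n\geq 15$. In particular the $K$-theory of the $C^*$-algebra of an affine Weyl group can have torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

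In \cite{NPW1} Niblo, Plymen and Wright showed that the maximal tori $T$, $T^\vee$ of Langlands dual compact groups have rationally isomorphic $W$-equivariant $K$-theory. In \cite{NPW2} they computed the extended quotient $T\q W$ for the groups $\SU(n)/C_k$. Its components are tori up to homotopy, and the duality is realised by a homotopy equivalence on each \emph{sector} $T^w/Z(w)$. After treating $E_6$ they conjectured in \cite{NPW3} that dual sectors are always homotopy equivalent.

Majda, Niblo, Plymen and Wright \cite{MNPW}, building on Solleveld \cite{S} and on Majda's thesis, have since completed the computation of the sectors of the simple groups. They found that the conjecture fails for certain sectors of $\Spin(2n)$ and $\PSO(2n)$, and that it survives if $2$ is inverted. Their theorem is phrased for semisimple groups, but the computations treat one irreducible root system at a time. The sectors of a central product need not be products of sectors, and we shall see that further exceptions then occur. They leave open whether the torsion in their sectors is visible in equivariant $K$-theory. Solleveld \cite{S} had already asked whether $K^*_W(T)$ can have any torsion.

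In this paper we describe the extended quotient for every compact connected Lie group, prove both forms of the duality away from $2$, and answer these two questions. The interest for $p$-adic groups is that $T\q W$ parametrises tempered Iwahori-spherical representations (see \cite{MNPW} for precise statements), while $K^*_W(T)$ is the $K$-theory of the $C^*$-algebra of an extended affine Weyl group.

\bigskip

We turn to the results. Write $T=V/L$, with $L$ the cocharacter lattice, and let $\mathbf S=L\otimes\C^\times$. For a set $J$ of simple roots let $W_J$ be the parabolic subgroup, $V_J$ the span of the coroots and $V^J$ the fixed space of $W_J$. The relative Weyl group $N_J=\{n\in W: nJ=J\}$ acts faithfully on $V^J$. We always choose the representative $w$ of a conjugacy class to be \emph{elliptic} in some $W_J$, meaning that $V^w=V^J$. Type $D_n$ means $n\geq4$.

\begin{theorem}\label{main}
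Let $G$ be a compact connected Lie group and let $w$ be elliptic in $W_J$. The components of the sector $T^w/Z(w)$ are indexed by the orbits of $Z(w)\cap W_J$ on $(L\cap V_J)/(1-w)L$, and their number is the same for $G$ and its Langlands dual. For each component there is an $N_J$-invariant lattice $\Lambda\subset V^J$ such that the component is homeomorphic to
\[
(V^J/\Lambda)/N_J,
\]
and the corresponding component of $\mathbf S\q W$ is isomorphic to the variety $(\Lambda\otimes\C^\times)/N_J$.
\end{theorem}

The lattice is given by formula (\ref{lattice}) below. To describe the homotopy types we need some terminology.

\begin{definition}
A simple factor of $G$ is \emph{spherical of degree $d$} for $w$ in two cases.
\begin{itemize}
\item It has type $D_n$, the component of $w$ in it has no negative cycles, and its cycles of odd length have distinct lengths and are $d\geq2$ in number.
\item It has type $E_7$, the component of $w$ in it lies in the class $A_4+A_1$, and $d=2$.
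\end{itemize}
We write $\Theta_d$ for the group of diagonal matrices in $\SO(d)$. Following \cite{MNPW}, a \emph{dyadic equivalence} is a map of spaces with abelian fundamental groups which is bijective on $\pi_0$ and on all $\pi_i\otimes\Z[1/2]$. We also require it to be bijective on $H_*(-;\Z[1/2])$.
\end{definition}

\begin{theorem}\label{homotopy}
Let $d_1,\dots,d_s$ be the degrees of the spherical factors for $w$, and let $m=\dim V^{Z(w)}$. Each component of $T^w/Z(w)$ is homotopy equivalent to the quotient of a torus $(\R^m\oplus\R^{d_1}\oplus\dots\oplus\R^{d_s})/\Lambda'$ by the linear action of $\Theta_{d_1}\times\dots\times\Theta_{d_s}$. It admits dyadic equivalences to and from
\[
(S^1)^m\times S^{d_1}\times\dots\times S^{d_s}.
\]
\end{theorem}

\begin{corollary}\label{duality}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item[(a)] For every $w$ there are dyadic equivalences in both directions between $T^w/Z(w)$ and $(T^\vee)^w/Z(w)$.
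\item[(b)] If $G$ has no factor of type $E_7$, and none of type $D_n$ with $n\neq5,7$, then dual sectors are homotopy equivalent.
\item[(c)] For each type excluded in \textup{(b)} there is a semisimple group, all of whose factors have that type, with a sector not homotopy equivalent to its dual.
\end{enumerate}
\end{corollary}

We now consider $K$-theory. Let $\mathcal N$ be the set of odd integers $n\geq9$ and even integers $n\geq16$.

\begin{theorem}\label{ktheory}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item[(a)] The group $K^*_W(T)$ has no odd torsion, so
\[
K^j_W(T)\otimes\Z[1/2]\cong K^j_W(T^\vee)\otimes\Z[1/2].
\]
If every simple factor has type $A$, $B$ or $C$ then $K^*_W(T)$ is torsion-free, and the isomorphism holds integrally.
\item[(b)] If $G=\Spin(2n)$ then $K^{n+1}_W(T)$ is torsion-free, and $K^n_W(T)$ has torsion if and only if $n\in\mathcal N$. For $\PSO(2n)$ the two degrees are interchanged.
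\item[(c)] If $G$ is simple then $K^*_W(T)$ and $K^*_W(T^\vee)$ are isomorphic graded groups if and only if $G$ is not $\Spin(2n)$ or $\PSO(2n)$ with $n\in\mathcal N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The set $\mathcal N$ consists of exactly those $n$ for which \cite{MNPW} finds exceptional sectors. Part (b) therefore settles the dichotomy posed there: torsion does appear in equivariant $K$-theory, for every such $n$. It appears for $\Spin(2n)$ too, although the sectors of that group have torsion-free cohomology. This shows that two statements in \cite{S} need a restriction in type $D$; see Example \ref{D9}.
\end{remark}

\begin{remark}
We do not classify the torus quotients in Theorem \ref{homotopy} up to homotopy, so we do not decide the integral homotopy statement for each individual group having an excluded factor. Nor do we determine the $2$-torsion in $K^*_W(T)$ for arbitrary central products.
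\end{remark}

\section{Examples}

\begin{example}
Let $G=\SU(n)/C_k$ and let $w$ have cycle type $\mu$, with $b$ distinct parts of multiplicities $m_j$. Then $N_J=\prod\fS_{m_j}$, there are no spherical factors, and $m=b-1$. Theorem \ref{homotopy} recovers the homotopy types in \cite{NPW2}. By Theorem \ref{ktheory} the ranks tabulated there determine the integral $K$-groups. For instance $\SU(16)/C_4$ has $K^0_W(T)=\Z^{609}$ and $K^1_W(T)=\Z^{569}$.
\end{example}

\begin{example}
Let $G=\SO(8)^3/\{\pm1\}$ and let $w$ have cycle type $(3,1)$ in each factor. The sector is the quotient of $(S^2)^3$ by a simultaneous half-turn of the three spheres. The dual sector is the quotient by the group of order $4$ which turns two spheres at a time. In Section \ref{proofduality} we distinguish these spaces by their cup products. By contrast, the conjecture of \cite{NPW3} holds for every simple group of type $D_4$ \cite{MNPW}.
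\end{example}

\begin{example}\label{D9}
For a Weyl group $W$ let $\Rbar(W)$ be the quotient of the representation ring by all representations induced from proper parabolic subgroups. It is asserted in \cite[Theorem 1.2]{S} that $\Rbar(W)$ is torsion-free, type $D$ being treated by analogy with type $B$. Here is a direct check, independent of our proofs, that this fails for $D_9$.

Let $w$ have cycle type $(5,3,1)$, so that $Z(w)=\langle w\rangle\times\Theta_3$. Let $\chi$ be the class function equal to the odd part of $|W|$ on the conjugates of the elements of $w\Theta_3$, and zero elsewhere. It is a virtual character by Brauer's characterisation of characters. It vanishes on elliptic elements, so its class in $\Rbar(W)$ is torsion.

If $W'$ is a proper parabolic subgroup then $\Theta_3$ acts on $(W/W')^w$ without fixed points, because $Z(w)$ fixes no non-zero vector. Every character induced from $W'$ is therefore even at $w$. Since $\chi(w)$ is odd, the class of $\chi$ is non-zero. Correspondingly, $\Spin(18)$ satisfies the hypotheses of the criterion for torsion-freeness in \cite[Introduction, Theorem 3]{S}, but not its conclusion.
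\end{example}

\section{The extended quotient}

The extended quotient is the quotient of $\{(w,t):wt=t\}$ by $W$. It is the disjoint union of the sectors $T^w/Z(w)$, one for each conjugacy class. We fix an invariant inner product on $V$, which identifies $V$ with the Lie algebra of $T^\vee$.

Let $Q\subset L$ be the coroot lattice, and let $Q_J\subset P_J\subset V_J$ be the coroot and coweight lattices of $J$. The group $W$ acts trivially on $L/Q$, and $Q\cap V_J=Q_J$. The stabiliser of the subspace $V^J$ is $W_J\rtimes N_J$ \cite{H}, and it contains $Z(w)$. We have $(1-w)P_J\subset Q_J$. Equality holds if all components of $J$ have type $A$, in which case $w$ is a Coxeter element of $W_J$.

Each component of $T^w$ is the image of an affine space $x+V^J$, where $x\in V_J$ and $\lambda=(1-w)x\in L$. The class of $\lambda$ identifies $\pi_0(T^w)$ with $(L\cap V_J)/(1-w)L$, the torsion subgroup of $L/(1-w)L$. The next lemma is known; compare \cite{NPW3,T}.

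\begin{lemma}\label{count}
Dual sectors have the same number of components.
\end{lemma}

\begin{proof}
The group $(T^\vee)^w$ is the Pontryagin dual of $L/(1-w)L$, so $\pi_0((T^\vee)^w)$ is dual to $\pi_0(T^w)$. An automorphism of a finite abelian group has as many fixed points on the group as on its dual. Hence $Z(w)$ has the same number of orbits on each.
\end{proof}

\begin{lemma}\label{connected}
Suppose that $G$ is semisimple and simply laced, with coweight lattice $P$. If all components of $J$ have type $A$ and $P\cap V_J=Q_J$, then $T^w$ is connected.
\end{lemma}

\begin{proof}
The projection of $Q$ to $V_J$ is the lattice dual to $P\cap V_J$, so it is $P_J$. Thus $(1-w)L\supset(1-w)P_J=Q_J\supset L\cap V_J$.
\end{proof}

The hypothesis holds in type $D_n$ when $w$ consists of positive cycles, at least one of odd length. Indeed the coordinates of a vector in $V_J$ sum to zero on each cycle, so they cannot all be half-odd integers. It also holds in $E_7$ for $J=\{\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_7\}$, of type $A_4+A_1$ in Bourbaki's numbering, since every vector in $P\setminus Q$ involves $\alpha_2$.

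\section{On quotients of tori}

The first lemma removes reflections without changing the homotopy type. It extends the retraction onto barycentres used in \cite{NPW2}.

\begin{lemma}\label{peel}
Let a finite group $N\subset O(U)$ preserve a lattice $\Lambda$, and let $R$ be a normal subgroup generated by reflections. The projection $\pi:U\to U^R$ induces a homotopy equivalence $(U/\Lambda)/N\to(U^R/\pi\Lambda)/N$.
\end{lemma}

\begin{proof}
Let $R_a$ be the group generated by the affine reflections in $\Lambda\rtimes R$. It is normal in $\Lambda\rtimes N$ and acts trivially on the factor $U^R$. It contains the translations by $(1-s)\Lambda$ for each reflection $s\in R$, so it acts on $(U^R)^\perp$ with a compact convex strict fundamental domain $\mathcal A$. Thus $U/R_a=\mathcal A\times U^R$, and $(\Lambda\rtimes N)/R_a$ acts by isometries on each factor. The linear contraction of $\mathcal A$ to its centre of mass is equivariant.
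\end{proof}

\begin{lemma}\label{dyadic}
Let $\Theta=\prod\Theta_{d_i}$, with $d_i\geq2$, act on $U=\R^m\oplus\bigoplus\R^{d_i}$ and preserve a lattice $\Lambda$. There are dyadic equivalences in both directions between $(U/\Lambda)/\Theta$ and $(S^1)^m\times\prod S^{d_i}$.
\end{lemma}

\begin{proof}
Let $\Lambda_1$ be the sum of the intersections of $\Lambda$ with the eigenspaces of $\Theta$. Then $|\Theta|\Lambda\subset\Lambda_1\subset\Lambda$. Choosing bases in the eigenspaces identifies $(U/\Lambda_1)/\Theta$ with $(S^1)^m\times\prod (S^1)^{d_i}/\Theta_{d_i}$. The space $(S^1)^d/\Theta_d$ is the double of a cube, hence is $S^d$. It remains to show that an inclusion of invariant lattices of $2$-power index induces a dyadic equivalence.

With coefficients in $\Z[1/2]$, the homology of $(U/\Lambda)/\Theta$ is the module of coinvariants of the homology of $U/\Lambda$. So the inclusion induces an isomorphism on it.

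The elements of $\Lambda\rtimes\Theta$ which have a fixed point generate $\Lambda_0\rtimes\Theta$, where $\Lambda_0$ is spanned by the groups $\Lambda\cap(1-\theta)U$, $\theta\in\Theta$. This has $2$-power index in $\Lambda\cap U'$, where $U'=\bigoplus\R^{d_i}$. By Armstrong's theorem \cite{A} the fundamental group is $\Lambda/\Lambda_0$, and the universal cover is $\R^m\times(U'/\Lambda_0)/\Theta$. The inclusion thus induces isomorphisms on $\pi_1\otimes\Z[1/2]$ and on the $\Z[1/2]$-homology of the universal covers. Serre's form of the Whitehead theorem gives the higher homotopy groups.
\end{proof}

\section{Proof of Theorem \ref{main}}

It is known that $Z(w)$ maps onto $N_J$ \cite{KPR}. The point is that the same holds for the stabiliser of a suitable point in every component of $T^w$.

\begin{proposition}\label{basepoint}
Let $X$ be a component of $T^w$. After conjugating the pair $(w,X)$ by an element of $W_J$, and translating $X$ by a $W$-fixed point of $T$, we may write $X$ as the image of $x+V^J$, where $x\in V_J$ has the following property. Every coset $W_Jn$, $n\in N_J$, contains an element which commutes with $w$ and fixes $x$.
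\end{proposition}

\begin{proof}
Start with any $x\in V_J$ representing $X$, and put $\lambda=(1-w)x\in L\cap V_J\subset P_J$. Since $W$ acts trivially on $L/Q$, the class of $\lambda$ in $P_J/Q_J$ is fixed by $N_J$.

Each vector in $P_J$ is the projection of a vector in $V$ on which all roots are integral, and such a vector defines a $W$-fixed point of $T$. We may therefore translate $x$ by $P_J$, as well as conjugate by $W_J$. In other words we may conjugate the affine map $\gamma:v\mapsto wv+\lambda$ of $V_J$, whose only fixed point is $x$, by $P_J\rtimes W_J$. This does not change the class of $\lambda$.

We normalise $\gamma$ on each component $I$ of $J$ separately. It suffices to arrange that, whenever $n\in N_J$ carries $I$ to $I'$, there is $u\in W_{I'}$ such that $un$ conjugates $\gamma_I$ to $\gamma_{I'}$. A connected Dynkin diagram has no two disjoint subdiagrams which are not of type $A$. So $I'=I$ unless $I$ has type $A$. If $I$ has another type and $N_J$ acts trivially on it, there is nothing to do. Three cases remain.

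\emph{Type $A_{k-1}$.} We take $w_I$ to be the cycle $(1\,2\cdots k)$. As $(1-w_I)P_I=Q_I$, we may take $\lambda_I$ to be the dominant minuscule or zero coweight in its class, represented by $(1^a,0^{k-a})$. Then $n$ carries $\lambda_I$ to $\lambda_{I'}$, and carries $w_I$ to $w_{I'}$ or its inverse. Reversing each of the two blocks of coordinates fixes $\lambda_{I'}$ and inverts $w_{I'}$. This supplies $u$.

\emph{Type $D_k$, with $N_J$ acting through a group of order $2$.} Choose coordinates in which the diagram involution $\sigma$ is a sign change. As $\sigma$ fixes the class of $\lambda_I$, we have $\lambda_I\in\Z^k$. The element $w_I$ is a product of negative cycles. On the support of each cycle the coordinates of $x_I$ are therefore all in $\Z$ or all in $\frac12+\Z$. Translating by $P_I$, we may assume that $x_I$ vanishes on the support of one cycle. That cycle commutes with $w_I$, fixes $x_I$ and lies in $W_I\sigma$.

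\emph{Type $E_6$, or type $D_4$ with $N_J$ inducing triality.} Now the class of $\lambda_I$ is zero. So $\gamma_I$ lies in the affine Weyl group, and $x_I$ is a vertex of an alcove. Using $P_I\rtimes W_I$ we may take $x_I$ to be a vertex of the fundamental alcove which is fixed by all diagram automorphisms of $I$.

If $x_I=0$ we need only that the class of $w_I$ is stable under diagram automorphisms. This holds because an elliptic class in type $A$, $D$ or $E$ is determined by its characteristic polynomial \cite{GP}. Otherwise the stabiliser of $x_I$ has type $A_5+A_1$, $3A_2$ or $4A_1$, and $\gamma_I$ is one of its Coxeter elements. We may take the Coxeter element defined by the bipartition of the affine diagram, and this commutes with the diagram automorphisms.
\end{proof}

The operations in the proposition do not change the isomorphism type of $X$ with the action of its stabiliser $H\subset Z(w)$. Use the image of $x$ as origin to identify $X$ with $V^J/(L\cap V^J)$. The stabiliser of $x$ in $Z(w)$ acts linearly and maps onto $N_J$. Together with the normal subgroup $H\cap W_J$ it generates $H$.

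The group $H\cap W_J$ acts by translations. Writing $\ell=\ell_J+\ell^J$ for the decomposition along $V_J\oplus V^J$, these translations form the group $\Lambda/(L\cap V^J)$, where
\begin{equation}\label{lattice}
\Lambda=\{\ell^J:\ \ell\in L,\ \ x+\ell_J\in (Z(w)\cap W_J)\,x\}.
\end{equation}
Hence $X/H=(V^J/\Lambda)/N_J$. The corresponding component of $\mathbf S^w$ is the translate of $(L\cap V^J)\otimes\C^\times$ by the same point, so the same argument gives the complex statement.

Finally $Z(w)=(Z(w)\cap W_J)H$ for every component. So $Z(w)$ and $Z(w)\cap W_J$ have the same orbits on $\pi_0(T^w)$. With Lemma \ref{count} this completes the proof.

\section{Proof of Theorem \ref{homotopy}}\label{proofhomotopy}

By Theorem \ref{main} we must examine the linear group $N_J$. It is the product of the corresponding groups for the simple factors of $G$. We apply Lemma \ref{peel} repeatedly, one factor at a time, each time replacing the group by its image on the remaining subspace. We claim that a spherical factor of degree $d$ leaves $\Theta_d$ acting on $\R^d$, and that any other factor leaves a trivial group.

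In the classical types let $m_j$ be the number of positive cycles of length $j$. In type $A$ the group $N_J$ is $\prod\fS_{m_j}$. In types $B$ and $C$, and in type $D$ when there are negative cycles, it is $\prod W(B_{m_j})$. These are reflection groups.

In type $D$ with no negative cycles, $N_J$ is the subgroup of $\prod W(B_{m_j})$ which changes the sign of an even number of cycles of odd length. It has the normal reflection subgroup
\[
\prod_{j\text{ even}}W(B_{m_j})\times\prod_{j\text{ odd}}W(D_{m_j}),
\]
where $W(D_k)$ denotes the even signed permutation group also for $k<4$. The fixed space is $\R^d$, with one coordinate for each odd $j$ having $m_j=1$. If some odd $j$ has $m_j\geq2$ then $N_J$ induces on $\R^d$ the reflection group $\{\pm1\}^d$. Otherwise it induces $\Theta_d$, which is trivial for $d\leq1$.

For the exceptional types we use the tables of nilpotent centralisers. Let $e$ be a regular nilpotent element for the Levi subgroup $M_J$ of the complex adjoint group. Let $C_e$ be the centraliser of an $\mathfrak{sl}_2$-triple through $e$ in the Lie algebra of $M_J$. The connected centre of $M_J$ is a maximal torus of $C_e$. All such triples are conjugate in $M_J$, so the normaliser of this torus in $C_e$ induces $N_J$ on $V^J$. Thus the Weyl group of $C_e^0$ is a reflection subgroup of $N_J$, of index dividing $|C_e/C_e^0|$.

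For these elements $e$, the tables in \cite[\S13.1]{C} give two facts.
\begin{itemize}
\item The group $C_e/C_e^0$ has order at most $2$.
\item The centre of $C_e^0$ has dimension at most $1$, except for $A_4+A_1$ in $E_7$, where $C_e^0$ is a torus of dimension $2$.
\end{itemize}
In the exceptional case $N_J$ has order at most $2$ and contains the image of $-1\in W(E_7)$, so it is $\Theta_2$. In every other case the reflections in $N_J$ fix at most a line, on which $N_J$ acts trivially or by a reflection. This proves the claim.

None of these reductions changes the fixed space of $N_J$, which is $V^{Z(w)}$. This gives the first assertion, and Lemma \ref{dyadic} gives the second.

\section{Proof of Corollary \ref{duality}}\label{proofduality}

The integers $m$ and $d_i$ are the same for $G$ and its dual, as is the number of components. This proves (a). The groups in (b) have no spherical factors, since in type $D_n$ we have $d\equiv n\bmod2$ and $d^2\leq n$. So every component is homotopy equivalent to $(S^1)^m$, which proves (b).

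For $D_n$ with $n\geq9$ odd, (c) is in \cite{MNPW}: the sectors of cycle type $(n-4,3,1)$ for $\Spin(2n)$ and $\PSO(2n)$ are $S^3$ and $\R\mathrm P^3$.

For $D_n$ with $n$ even, put $G_1=\SO(2n)$ with $c_1=-1$, and $G_2=\Spin(2n)$ with $c_2$ generating the kernel of the map to $\SO(2n)$. For $E_7$, let $G_1=G_2$ be simply connected and let $c_1=c_2$ generate the centre. In each case $G_2$ is dual to $G_1/\langle c_1\rangle$, and $G_2/\langle c_2\rangle$ is dual to $G_1$. Therefore the groups
\[
G_1^3/\langle(c_1,c_1,c_1)\rangle\qquad\text{and}\qquad G_2^3/\langle(c_2,c_2,1),(1,c_2,c_2)\rangle
\]
are Langlands dual. Take $w$ to have cycle type $(n-1,1)$, or class $A_4+A_1$, in each factor.

By Lemma \ref{connected} all the fixed sets involved are connected. The sector of $G_i$ is a $2$-torus modulo $\pm1$, that is, a Riemann sphere. The element $c_i$ acts on it as a non-trivial holomorphic involution, hence as a half-turn. So the two sectors are $X_C=(S^2)^3/C$, where $C\subset(\Z/2)^3$ has order $2$ or $4$ respectively and maps onto each factor.

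Consider the map $f:X_C\to(S^2)^3/(\Z/2)^3\cong(S^2)^3$. It has degree $8/|C|$ and is an isomorphism on rational cohomology. Take the wedge of the three spheres through a point fixed by $(\Z/2)^3$. Its image in $X_C$ is mapped homeomorphically by $f$ onto a wedge of the three factors. So $f^*$ is split injective on $H^2$, and is therefore an isomorphism on $H^2$ modulo torsion.

It follows that the triple products of classes in $H^2(X_C;\Z)$, evaluated on a generator of $H_6(X_C;\Z)=\Z$, generate the subgroup $(8/|C|)\Z$. This is a homotopy invariant. It equals $4\Z$ for one sector and $2\Z$ for the other.

\section{On torsion in equivariant $K$-theory}

By \cite{NPW1} there is an isomorphism $K^j_W(T^\vee)\cong K_j^W(T)$. The universal coefficient theorem for $C(T)\rtimes W$ then shows that $K^j_W(T)$ and $K^j_W(T^\vee)$ have the same rank, and that
\begin{equation}\label{uct}
\Tors K^j_W(T^\vee)\cong\Tors K^{j+1}_W(T).
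\end{equation}
We shall also use Karoubi's theorem \cite{K}: if $U$ is a real representation of a finite group $H$, then the compactly supported group $K^*_H(U)$ is torsion-free.

\subsection{Localising at a prime}
Fix a prime $p$. Let $\cO=\Z_p[\zeta]$, where $\zeta$ is a root of unity whose order is the $p'$-part of $|W|$. For a subquotient $H$ of $W$ and a finite $H$-complex $X$, put
\[
k^*_H(X)=K^*(EH\times_HX;\Z_p)\otimes_{\Z_p}\cO.
\]
By transfer, restriction to a subgroup of index prime to $p$ is injective on $k^*$. Dividing $H$ by a normal $p'$-subgroup which acts trivially does not change $k^*$. The following is a standard consequence of theorems of Brauer and Atiyah.

\begin{lemma}\label{local}
There is an isomorphism $K^*_W(X)\otimes\cO\cong\bigoplus_w k^*_{Z(w)}(X^w)$, the sum being over the conjugacy classes of elements of order prime to $p$.
\end{lemma}

\begin{proof}
Restrict a bundle to $X^w$, weight its $w$-eigenbundles by their eigenvalues, and pass to the Borel construction. This defines a map of equivariant cohomology theories, so we may assume that $X=W/H$.

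By Brauer's theorem the characteristic function of the $p$-elements lies in $R(H)\otimes\cO$. By Atiyah's completion theorem, $k^*_H(\mathrm{pt})$ is the summand it cuts out, placed in degree $0$. Our map sends $f\in R(H)\otimes\cO$ to the functions $u\mapsto f(hu)$. Here $h$ runs over the $p'$-classes of $H$, and $u$ over the $p$-elements of $Z_H(h)$. This is clearly injective. A function $f'$ in the summand for $h$ is the image of the function induced from $g\mapsto f'(h^{-1}g)$ on $Z_H(h)$.
\end{proof}

The lemma holds for any finite group. So $k^*_H(X)$ is a summand of $K^*_H(X)\otimes\cO$, and is the whole of it if $H$ is a $p$-group.

\subsection{Removing symmetric groups}
A \emph{block} is a torus $Y$ with a finite group $R$, of one of two kinds. To each block we attach a space $F$ on which $Y^R$ acts.
\begin{itemize}
\item $Y$ is the maximal torus of $\SU(n)$ and $R=\fS_n$. Then $F=\coprod_\mu F_\mu$ over the partitions of $n$, where $F_\mu=\{(\sigma_j):\prod\sigma_j^{\,j}=1\}$. There is one coordinate $\sigma_j\in S^1$ for each distinct part $j$ of $\mu$. A central element $z$ multiplies $\sigma_j$ by $z^{m_j}$, where $m_j$ is the multiplicity of $j$.
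\item $Y=\C/\Z[e^{2\pi i/3}]$ and $R=C_3$. Then $F$ consists of two fixed points and two copies of $Y^R$.
\end{itemize}
A block is \emph{small} if $F$ is finite, that is, if $n=2$ or the block is of the second kind.

\begin{lemma}\label{devissage}
Let $(Y_i,R_i)$ be blocks and let $R=\prod R_i$. Let a finite group $\Gamma$ act on $\prod Y_i$ by composites of translations by $R$-fixed points and permutations of identical small blocks. Let $\Gamma$ also act on a torus $Y$ by automorphisms followed by translations of finite order. If $K^j_\Gamma(\prod F_i\times Y)$ is torsion-free, then so is $K^j_{R\rtimes\Gamma}(\prod Y_i\times Y)$.
\end{lemma}

\begin{proof}
We first filter each algebra $A_i=C(Y_i)\rtimes R_i$ by ideals.

Consider a block of the first kind. An irreducible representation of $A_i$ is given by a family of partitions $\nu_z$, $z\in S^1$, of total size $n$, with $\prod z^{|\nu_z|}=1$. By the Littlewood--Richardson rule, the lexicographically highest constituent of its restriction to $\fS_n$ is $\nu=\sum\nu_z$, and this occurs once. Choose a minimal projection $e_\nu\in\C\fS_n$ for each $\nu$. Filter $A_i$ by the ideals generated by the $e_{\nu'}$ with $\nu'\geq\nu$. In the subquotient for $\nu$ the projection $e_\nu$ is full, and has rank one in every irreducible representation. So its corner is $C(X_\nu)$ for a compact Hausdorff space $X_\nu$.

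A point of $X_\nu$ distributes the columns of $\nu$ among the points $z$. Let $\mu$ be the transpose of $\nu$ and let $\fS_\mu$ be the Young subgroup. The representations induced from $t\otimes\mathrm{sgn}$, for $t\in Y_i^{\fS_\mu}$, depend continuously on $t$ and define a surjection $Y_i^{\fS_\mu}\to X_\nu$. This identifies $X_\nu$ with $Y_i^{\fS_\mu}/\prod\fS_{m_j}$. Multiplying together the coordinates of the columns of each length maps $X_\nu$ to $F_\mu$. By \cite{M} this map is a bundle of products of simplices. Contraction to the barycentres makes it an equivariant homotopy equivalence.

For a block of the second kind we use the three minimal projections of $\C C_3$, starting with the trivial character. The corners are $C(Y_i/R_i)$ and two copies of $C(Y_i^{R_i})$. The group $Y_i^{R_i}$ acts by rotations on the Riemann sphere $Y_i/R_i$, and we refine the filtration by writing the sphere as $\C\sqcup\{\infty\}$.

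Number the steps of these filtrations, and filter $(\bigotimes A_i\otimes C(Y))\rtimes\Gamma$ by the sum of the numbers. The tensor products of our projections are invariant under the stabilisers of the resulting summands. By Morita equivalence, the contractions above, and the Thom isomorphism for the factors $\C$, the direct sum of the $K$-groups of the subquotients is $K^*_\Gamma(\prod F_i\times Y)$.

It remains to control the boundary maps, which we do by a weight argument. Choose $\ell>1$ congruent to $1$ modulo a sufficiently divisible integer. Let $\psi$ be the endomorphism induced by multiplication by $\ell$ on $Y$ and on the blocks of the first kind. It fixes our projections, so it preserves the filtration. It induces multiplication by $\ell$ on $Y$ and on each $F_\mu$.

The fixed set in $\prod F_i\times Y$ of an element of $\Gamma$ is a finite union of tori. Each is preserved by $\psi$, which acts on $H^a$ by $\ell^a$. By the equivariant Chern character \cite{BC}, the eigenvalues of $\psi$ on $K_0$ of a subquotient are even powers of $\ell$, and those on $K_1$ are odd powers. The same then holds for each ideal, so all boundary maps are rationally zero. If $K_j$ of one ideal is torsion-free, the boundary map into it therefore vanishes, and $K_j$ of the next ideal is torsion-free as well.
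\end{proof}

Call a finite linear group \emph{standard} if it is a product of groups $W(A_k)$, $W(B_k)$, $C_3\subset\SO(2)$ and $C_3\wr C_3\subset\SO(6)$, acting on mutually orthogonal subspaces and trivially on their complement.

\begin{corollary}\label{standard}
If a standard group $H\subset O(U)$ preserves a lattice $\Lambda$, then $K^*_H(U/\Lambda)$ is torsion-free.
\end{corollary}

\begin{proof}
Write $H=R\rtimes\Sigma$, where $R=\prod R_i$ is a product of symmetric groups and groups $C_3$, and $\Sigma$ consists of the permutations in $W(B_k)=\fS_2\wr\fS_k$ and $C_3\wr C_3$. Let $\Lambda_i$ be spanned by the groups $(1-r)\Lambda$, $r\in R_i$. Then $((\Lambda_i\otimes\R)/\Lambda_i,R_i)$ is a block. Put $\Lambda_0=\bigoplus\Lambda_i\oplus\Lambda^R$. We may compute the $K$-theory on the covering torus $U/\Lambda_0$, and apply Lemma \ref{devissage} with $\Gamma=(\Lambda/\Lambda_0)\rtimes\Sigma$ and $Y=U^R/\Lambda^R$.

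Each component of $\prod F_i\times Y$ is a torus on which its stabiliser acts by translations. The crossed product of such an action is a direct sum of algebras of sections of matrix bundles over tori. Their Dixmier--Douady classes are torsion, hence zero. So the $K$-theory is that of a union of tori.
\end{proof}

\subsection{A calculation on a cube}
Let $\Omega=(\Z/2)^2$. For any $c$ define $\delta:\Z^c\rtimes W(B_c)\to\Omega$ to record the parity of the number of sign changes and the parity of the coordinate sum of the translation. We write $D_\infty=\Z\rtimes\{\pm1\}$. It is generated by the reflections $s_0$ and $s_1$ in $0$ and $\frac12$, whose images form a basis of $\Omega$.

\begin{lemma}\label{cube}
Let $r\geq1$, let $\Omega'\leq\Omega$, and let $\Pi$ be the preimage of $\Omega'$ in $D_\infty^r$. Then $K^{r+1}_\Pi(\R^r)$ is torsion-free. The group $K^r_\Pi(\R^r)$ is torsion-free if $\Omega'\neq0$ or $r\leq2$. It has $2$-torsion if $\Omega'=0$ and $r=3$ or $4$.
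\end{lemma}

The case $r=3$ concerns the dual space groups $F222$ and $I222$, for which torsion is known from the theory of topological phases; see \cite{GT}.

\begin{proof}
If $\Omega'$ contains $\delta(s_0)$ or $\delta(s_1)$ then, for a suitable origin, $\Pi$ is the semidirect product of a lattice with $\{\pm1\}^r$. Corollary \ref{standard} then applies. The only other non-zero case is $\Pi=\Z^r\rtimes\Theta_r$. Here the torus is a product of representation spheres. Its $K$-theory splits as a sum of groups $K^*_{\Theta_r}(\R^I)$, $I\subset\{1,\dots,r\}$, and Karoubi's theorem applies. Assume from now on that $\Omega'=0$.

\emph{Step 1: the corners.} Let $M_k=K^*_{\{\pm1\}^k}(\R^k\times\Z/2)$, where the group acts on $\Z/2$ through the determinant. It is torsion-free by Karoubi's theorem. The group $K^*_{\{\pm1\}^k}(\R^k)$ is $\Z$ in degree $0$, and its generator restricts at the origin to $\prod(1-\epsilon_a)$, where the $\epsilon_a$ are the coordinate characters. Removing the last coordinate hyperplane from $\R^{k+1}$ gives an exact sequence
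\[
0\to M_k^1\xrightarrow{\ i\ }M_{k+1}^0\to\Z\to M_k^0\xrightarrow{\ i\ }M^1_{k+1}\to0,
\]
in which $\Z\to M_k^0$ is pullback along $\R^k\times\Z/2\to\R^k$. For even $k\geq2$ the composite $\Z\to M_k^0\to\Z$ is multiplication by $2$, because
\[
(1-\epsilon_1\cdots\epsilon_{k-1})\prod_{a<k}(1-\epsilon_a)=2\prod_{a<k}(1-\epsilon_a).
\]
By induction $M_k$ is concentrated in degree $k$ mod $2$, with rank $1$ for odd $k$ and rank $2$ for even $k$. For even $k\geq2$, the image of $M_{k-1}$ and the kernel of $M_k\to M_{k+1}$ are direct summands whose sum has index $2$. We can therefore write $M_k=\Z[\sigma]/(\sigma^2-1)$ for even $k$ and $M_k=\Z$ for odd $k$, so that $i$ is alternately $\sigma\mapsto-1$ and $1\mapsto1-\sigma$.

\emph{Step 2: reduction to a chain of corners.} The cube $[0,\frac12]^r$ is a strict fundamental domain for $D_\infty^r$. For a locally closed union of faces $Y$, let $\widetilde Y$ be its preimage in $\R^r$. Write $\mathcal K^*(Y)$ and $\mathcal L^*(Y)$ for the $D_\infty^r$-equivariant $K$-theory of $\widetilde Y\times\Omega$ and of $\widetilde Y$ respectively. We want $\mathcal K^*$ of the whole cube. Put
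\[
B_k=[0,\tfrac12)^k\times(0,\tfrac12]^{r-k},\qquad B=B_0\cup\dots\cup B_r,
\]
and let $B'$ be the closed complement of $B$. A point lies in $B'$ when some coordinate $\frac12$ precedes some coordinate $0$.

Stratify $B$ by the position of the first $\frac12$. Stratify $B'$ by the positions of the first $\frac12$ and of the first $0$ after it. Each stratum is a product of endpoints, half-open intervals and closed intervals. For each of these factors $\mathcal L^*$ is free and lies in degree $0$, so the same holds for the strata.

On a stratum of $B'$ the two reflections in the distinguished coordinates act simply transitively on $\Omega$. Hence $\mathcal K^*$ of the stratum is $\mathcal L^*$ of the product of the other factors, and the pullback $\mathcal L^0\to\mathcal K^0$ is onto. It follows that $\mathcal K^*(B')$ is free, lies in degree $0$, and is a quotient of $\mathcal L^0(B')$. As $\mathcal L^1(B)=0$, every class in $\mathcal K^0(B')$ extends to the cube. Thus
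\[
K^*_\Pi(\R^r)\cong\mathcal K^*(B)\oplus\mathcal K^0(B').
\]

\emph{Step 3: the chain.} Each point of $B$ lies in $B_k$ for an interval of values of $k$. So there is a Mayer--Vietoris sequence relating $\mathcal K^*(B)$ to the map $\bigoplus\mathcal K^*(B_k\cap B_{k+1})\to\bigoplus\mathcal K^*(B_k)$. By the K\"unneth formula this map is
\[
\partial:\bigoplus_{k=0}^{r-1}M_k\otimes M_{r-1-k}\to\bigoplus_{k=0}^{r}M_k\otimes M_{r-k},\qquad(\partial x)_k=(i\otimes1)x_{k-1}\pm(1\otimes i)x_k .
\]
All its terms lie in degree $r$, since $B_k\cap B_{k+1}$ has one factor which is an open interval. Hence $\mathcal K^{r+1}(B)=\ker\partial$, which is torsion-free, and $\mathcal K^r(B)=\operatorname{coker}\partial$.

For $r=1$ the group $\Pi$ is $2\Z$ and there is no torsion. For $r=2$ the components $(\partial x)_0$ and $(\partial x)_2$ show that $\partial$ is split injective. For $r=3,4$ write $\alpha$ and $\beta$ for $\sigma$ in the first and second factors, and take
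\[
x=(1+\beta,\,1,\,1+\alpha)\quad(r=3),\qquad x=(0,\,1-\beta,\,1-\alpha,\,0)\quad(r=4).
\]
In both cases $\partial x$ is divisible by $2$ and $x_1$ is not.

On the other hand every $y\in\ker\partial$ has $y_1=0$. For $r=3$, the equation $(\partial y)_0=0$ says that $y_0$ vanishes at $\beta=-1$, and setting $\beta=-1$ in $(\partial y)_1=0$ gives $2y_1=0$. For $r=4$, the equations $(\partial y)_0=(\partial y)_1=0$ give $y_0=0$ and $y_1(-1)=0$, and setting $\beta=1$ in $(\partial y)_2=0$ gives $y_1(1)=0$. So $\frac12\partial x$ is not in the image of $\partial$, and has order $2$ in the cokernel.
\end{proof}

\section{Proof of Theorem \ref{ktheory}}

\subsection{Part (a)}
If all factors have type $A$, $B$ or $C$ then $W$ is standard, and Corollary \ref{standard} applies.

In general let $p$ be odd, let $w$ have order prime to $p$, and let $H\subset Z(w)$ be the stabiliser of a component $X$ of $T^w$. By Lemma \ref{local} it suffices to show that $k^*_H(X)$ is torsion-free. Choose $x$ as in Proposition \ref{basepoint}, and put
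\[
H'=\{z\in Z(w):zx-x\in Q_J\}.
\]
This subgroup of $H$ maps onto $N_J$, acts linearly on $X$ through $N_J$, and is a direct product over the simple factors of $G$. On $H\cap W_J$ the map $z\mapsto zx-x$ is a homomorphism to $P_J/Q_J$, with kernel $H'\cap W_J$. The group $P_J/Q_J$ is a quotient of $P_J/(1-w)P_J$, so it is killed by the order of $w$. Hence $[H:H']$ is prime to $p$.

We claim that $H'$ has a subgroup of index prime to $p$ which, modulo a normal $p'$-subgroup contained in $W_J$, has the form $D\times N$. Here $D$ acts trivially on $V^J$ and $N$ is standard. Granting this, $k^*_H(X)$ embeds in $R(D)\otimes K^*_N(X)\otimes\cO$, which is torsion-free by Corollary \ref{standard}.

To prove the claim we may assume that $G$ is simple. Let $I$ be the component of $J$ which is not of type $A$, or the empty set if there is none. Let $N'\subset N_J$ be the subgroup fixing $I$ pointwise. The centraliser of $w$ in $W_{J\setminus I}$ is generated by the cycles of $w$ in these components, so it is a $p'$-group. Hence the map $H'\to O(V_I)\times N_J$ has a $p'$-kernel. Its image contains $(H'\cap W_I)\times N'$ with index $[N_J:N']$. So the claim holds whenever $N'$ contains a standard group of index prime to $p$ in $N_J$.

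In the classical types we take the group $\prod\fS_{m_j}$ which permutes the positive cycles.

In the exceptional types $N_J$ contains a Weyl group with index at most $2$, by Section \ref{proofhomotopy}. Every Weyl group has a standard subgroup of index prime to $p$. For $D_k$, $G_2$ and $F_4$ we take types $A_{k-1}$, $A_2$ and $2A_2$. For $p=3$ we take $C_3\wr C_3$ in $E_6$ and $E_7$, and $(C_3\wr C_3)\times C_3$ in $E_8$. For $p\geq5$ we take type $A_4$ in $E_6$, type $A_6$ in $E_7$, and type $2A_4$ or $A_6$ in $E_8$. This proves the claim when $N'=N_J$.

There remains the case where $G$ has type $E$ and $I$ is non-empty. Then $\dim V^J\leq4$, with equality only for $D_4\subset E_8$, where $N_J=W(F_4)$. So a Sylow $p$-subgroup of $N_J$ is trivial or, for $p=3$, a product of standard groups $C_3$. It lies in $N'$ unless $p=3$ and $I=D_4$. In that case a Sylow $3$-subgroup of $H'$ embeds in $\operatorname{Aut}(D_4)\times N_J=W(F_4)\times N_J$, so it is elementary abelian. It is therefore the product of its intersection with $W_J$ and a copy of a Sylow subgroup of $N_J$. This proves the claim, and with it (a).

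\subsection{Part (b)}
By (a) and (\ref{uct}) we need only consider $\Spin(2n)$ and $p=2$. An element $w$ of odd order consists of positive cycles of odd lengths $j$, with multiplicities $m_j$. Let $c=\sum m_j$ and let $r$ be the number of odd multiplicities. Then $r\equiv n\bmod2$ and $r^2\leq n$, so $r\leq2$ unless $n\in\mathcal N$.

By Lemma \ref{connected} we have $T^w=\R^c/\Z^c_\ev$, where $\Z^c_\ev$ is the lattice of integer vectors with even sum. The group $Z(w)\cap W_J$ has odd order and acts trivially. So the summand for $w$ in Lemma \ref{local} is $k^*_{N_J}(T^w)$, where $N_J=W(D_c)\cap\prod W(B_{m_j})$.

If $n\in\mathcal N$, take $w$ of cycle type $(n-4,3,1)$ or $(n-9,5,3,1)$ according as $n$ is odd or even. Then $N_J=\Theta_r$ is a $2$-group, with $r=3$ or $4$, and $\Z^r_\ev\rtimes\Theta_r$ is the kernel of $\delta$ on $D_\infty^r$. Lemma \ref{cube} shows that $K^n_W(T)$ has $2$-torsion.

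For general $w$, pair off cycles of equal length as far as possible. This decomposes $\R^c$ as a sum of planes and $\R^r$. The subgroup
\[
H=W(D_c)\cap\Big(\prod_jW(B_2)\wr\fS_{\lfloor m_j/2\rfloor}\times\{\pm1\}^r\Big)
\]
has odd index in $N_J$. It suffices to show that $K^{r+1}_H(T^w)$ is torsion-free, and that $K^r_H(T^w)$ is too when $r\leq2$.

For each plane, the torus $\R^2/\Z^2_\ev$ with the group $W(D_2)$ is a product of two $\SU(2)$ blocks. We have
\[
(\Z^2\rtimes W(B_2))/\Z^2_\ev=W(D_2)\rtimes\Omega .
\]
Here $\Omega$ is generated by a sign change, which interchanges the two blocks, and a unit translation, which is central in each block. The map $\delta$ is the identity on this copy of $\Omega$. We pass to the covering of $T^w$ by the product of these tori with $Y=\R^r/2\Z^r$, and apply Lemma \ref{devissage} with
\[
\Gamma=\ker\big(\delta:\Sigma\times(D_\infty/2\Z)^r\to\Omega\big),\qquad\Sigma=\prod_j\Omega\wr\fS_{\lfloor m_j/2\rfloor}.
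\]
We are reduced to the groups $K^*_{\Gamma_f}(Y)$, where $f$ is a point of the finite set $\prod F_i$. For $r=0$ these are representation rings, so assume $r\geq1$. Up to conjugacy the stabiliser $\Sigma_f$ is a product of groups $\Omega''\wr\fS_l$ with $\Omega''\leq\Omega$. The normal subgroup $\Sigma^0=\Sigma_f\cap\ker\delta$ of $\Gamma_f$ acts trivially on $Y$.

Each irreducible representation $\pi$ of $\Sigma_f$ is multiplicity-free on $\Sigma^0$. To see this, recall that an irreducible representation of $\Omega''\wr\fS_l$ is induced from a tensor product of Specht modules, one for each character of $\Omega''$. Twisting by $\eta\circ\delta$, for a character $\eta$ of $\Omega$, translates these labels. When the twist fixes $\pi$, the corresponding permutation of the labels is an intertwiner. These intertwiners commute with one another, and they span $\operatorname{End}_{\Sigma^0}(\pi)$.

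It follows that every irreducible representation of $\Sigma^0$ extends to its stabiliser in $\Sigma_f$, and hence to its stabiliser in $\Gamma_f$. By Clifford theory, $K^*_{\Gamma_f}(Y)$ is therefore a direct sum of untwisted groups $K^*_\Pi(\R^r)$ of the kind considered in Lemma \ref{cube}. That lemma completes the proof of (b).

\subsection{Part (c)}
Types $A$, $B$ and $C$ are covered by (a), and the groups $\Spin(2n)$ and $\PSO(2n)$ by (b). The other groups of type $D$, and those of types $E_8$, $F_4$ and $G_2$, are isomorphic to their duals. By (\ref{uct}) it remains to show that $K^*_W(T)$ is torsion-free when $G$ is simply connected of type $E_6$ or $E_7$. Here we follow Solleveld's method \cite{S}, checking that the difficulty in Example \ref{D9} does not arise.

A finite parabolic subgroup $W'$ of the affine Weyl group $W_a$ has at most one factor not of type $A$, and that factor has type $D_4$, $D_5$, $D_6$, $E_6$ or $E_7$. Elliptic classes in each factor are determined by their characteristic polynomials, so the normaliser $N(W')$ fixes every elliptic class of $W'$.

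Moreover $\Rbar(W')$ is torsion-free. It is the tensor product of the corresponding groups for the factors, so suppose that $W'$ is irreducible. By the Springer correspondence and its compatibility with induction (\cite[\S3]{R}, \cite[\S1.1]{S}), $\Rbar(W')$ is a direct sum over the unipotent classes $u$ of the adjoint group. The summand for $u$ is the quotient of $R(A_u)$, where $A_u$ is the component group, by certain non-trivial irreducibles and by all representations induced from certain subgroups.

In our types $A_u$ is trivial, $\fS_2$ or $\fS_3$ \cite[\S13.1]{C}, and every such quotient is torsion-free. Indeed, write $\epsilon$ for the sign and $\rho$ for the two-dimensional representation. For $\fS_2$ the trivial subgroup contributes the relation $1+\epsilon$. For $\fS_3$ the trivial subgroup contributes $1+\epsilon+2\rho$, the subgroup $C_2$ contributes $1+\rho$ and $\epsilon+\rho$, and $C_3$ contributes $1+\epsilon$ and $\rho$. No combination of these with $\epsilon$ or $\rho$ produces torsion.

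Let $\mathcal C$ be the chain complex $\bigoplus_\tau R(W_\tau)$, where $\tau$ runs over the faces of an alcove, $W_\tau\subset W_a$ is the stabiliser, and the differential is given by induction. Filter $R(W_\tau)$ by the representations induced from parabolic subgroups of rank at most $i$. The $i$th subquotient is a quotient of $\bigoplus\Rbar(W')$, summed over the classes of parabolic subgroups of rank $i$. Comparing supports of characters shows that the quotient map is a rational isomorphism. Its source is torsion-free, so it is an isomorphism.

The associated graded complex of $\mathcal C$ is thus a direct sum of cellular chain complexes of the spaces $V^{W'}/N(W')$. Each of these equals $V^\gamma/Z_{W_a}(\gamma)$ for $\gamma$ elliptic in $W'$, and so is a component of $T\q W$. By Theorem \ref{homotopy} it is homotopy equivalent to a torus or to $S^2$, and has torsion-free homology. The filtration of $\mathcal C$ splits rationally, again by supports, so $H_*(\mathcal C)$ is torsion-free.

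The cohomology of the dual complex is therefore torsion-free, and it is the second page of the Atiyah--Hirzebruch spectral sequence for $K^*_W(T)$. That spectral sequence degenerates rationally, hence integrally. So $K^*_W(T)$ is torsion-free, which completes the proof.

\end{document}
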